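\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\TV}{T.V.}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[A Short Proof of the Rate of Hypersonic Similarity]
{A Short Proof of the Optimal Convergence Rate of the Hypersonic Similarity for Steady Potential Flows with Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hypersonic similarity, optimal convergence rate, large data, BV solutions, Glimm scheme, path coupling.}
\subjclass[2020]{35L65, 35B35, 76K05}

\begin{abstract}
Chen, Kuang, Xiang, and Zhang showed that steady potential flow past a slender straight wedge, with large $BV$ data, differs from its isothermal hypersonic limit by $O(x(\gamma-1+\tau^2))$ in $L^1$, and that this rate is optimal. We give a short proof of their theorem. It needs no front-tracking solutions and no Riemann solver for the potential flow equations, and it quotes no stability theorem. The main step is that the Glimm scheme for the limit system is $L^1$--stable in the mean, which follows from one explicit inequality for two interacting fronts. The optimality is read off from the Bernoulli law.
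\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Theorems}

This paper deals with the speed at which two-dimensional steady potential flow past a slender straight wedge approaches its hypersonic limit when the data are large. According to the similarity law of Tsien \cite{Tsien} and Van Dyke \cite{Dyke}, the scaled flow at a high Mach number $M_\infty$ depends on $M_\infty$ and on the thickness $\tau$ of the wedge essentially through the product $a_\infty=\tau M_\infty$. Kuang--Xiang--Zhang \cite{KXZ1} justified this law for large data, and Chen--Kuang--Xiang--Zhang \cite{CKXZ} found the optimal rate. Our purpose is to give a simpler proof of the latter result.

Fix $a_\infty>0$ and $b_0<0$. Let $\gamma$ be the adiabatic exponent, and write
\[
\bmu=(\epsilon,\tau^2):=(\gamma-1,\tau^2),\qquad \|\bmu\|:=\epsilon+\tau^2 .
\]
After the hypersonic scaling, the flow below the wedge occupies $\{x>0,\ y<b_0x\}$ and obeys
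\begin{equation}\label{eq:pot}
\partial_x\big(\rho(1+\tau^2u)\big)+\partial_y(\rho v)=0,\qquad \partial_xv-\partial_yu=0,
\end{equation}
together with the Bernoulli law
\begin{equation}\label{eq:bern}
u+\frac12(v^2+\tau^2u^2)+\frac{\rho^\epsilon-1}{a_\infty^2\epsilon}=0
\end{equation}
and the initial and slip conditions
\begin{equation}\label{eq:ibc}
(\rho,v)=(\rho_0,v_0)(y)\ \text{ on } \{x=0\},\qquad v=b_0(1+\tau^2u)\ \text{ on } \{y=b_0x\}.
\end{equation}
The unknown is $U=(\rho,v)$. Indeed, since $1+\tau^2u>0$, \eqref{eq:bern} gives
\begin{equation}\label{eq:Psi}
u=\Psi(U,\bmu):=-\frac{B}{1+\sqrt{1-\tau^2B}},\qquad B:=v^2+\frac{2(\rho^\epsilon-1)}{a_\infty^2\epsilon}.
\end{equation}
For $\rho>0$, $\Psi$ is smooth near $\bmu=\mathbf 0$. At $\bmu=\mathbf 0$, we obtain the isothermal hypersonic small-disturbance equations
\begin{equation}\label{eq:lim}
\partial_x\rho+\partial_y(\rho v)=0,\qquad \partial_xv+\partial_y\Big(\frac{v^2}{2}+\frac{\ln\rho}{a_\infty^2}\Big)=0,
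\end{equation}
with the same initial data and with $v=b_0$ on the wedge.

An entropy solution is a $BV_{\rm loc}$ weak solution whose jumps are admissible, either in the sense of the Lax inequalities, as in \cite{CKXZ}, or in the sense of convex entropies, as in \cite{KXZ1}. Existence is known from \cite[Theorem 1.1]{KXZ1}: if $0<\rho_*\le\rho_0\le\rho^*$, there is $C_0>0$ such that, for small $\bmu$ with
\begin{equation}\label{eq:NS}
\|\bmu\|\big(\TV(\rho_0,v_0)+|b_0|\big)<C_0,
\end{equation}
there is a global entropy solution whose supremum and total variation in $y$ are bounded independently of $x$ and $\bmu$. A solution for $\bmu=\mathbf 0$ is obtained there as a limit. We keep the framework of \cite{CKXZ}, in which all states lie in one compact set $D\subset\{\rho>0\}$. Thus, by \emph{the entropy solutions} we mean any entropy solutions $U^{(\bmu)}$ such that
\begin{equation}\label{eq:bounds}
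U^{(\bmu)}(x,y)\in D,\qquad \TV\,U^{(\bmu)}(x,\cdot)\le M_1,
\end{equation}
with $D$ and $M_1$ independent of $x$ and $\bmu$. How they were constructed plays no role.

\begin{theorem}[Main Theorem; \cite{CKXZ}]\label{thm:main}
Let $0<\rho_*\le\rho_0\le\rho^*$ and $(\rho_0-1,v_0)\in(L^1\cap BV)((-\infty,0))$, and let \eqref{eq:NS} hold. Let $U^{(\bmu)}$ and $U=U^{(\mathbf 0)}$ be the entropy solutions of problem \eqref{eq:pot}--\eqref{eq:ibc} and of the limit problem. There are $\mu_0>0$ and $C>0$, independent of $\bmu$ and $x$, such that, for $\|\bmu\|<\mu_0$,
\begin{equation}\label{eq:main}
\|U^{(\bmu)}(x,\cdot)-U(x,\cdot)\|_{L^1((-\infty,b_0x))}\le Cx\|\bmu\|\qquad\text{for all } x>0 .
\end{equation}
The rate is optimal: for $(\rho_0,v_0)\equiv(1,0)$ and any $b_0<0$, the attached shock solutions satisfy the reverse inequality, with another positive constant, for all small $\bmu$.
\end{theorem}

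The estimate extends to the remaining velocity component.

\begin{theorem}[\cite{CKXZ}]\label{thm:u}
In the setting of Theorem {\rm\ref{thm:main}}, $u^{(\bmu)}=\Psi(U^{(\bmu)},\bmu)$ and $u=\Psi(U,\mathbf 0)$ satisfy
\[
\|u^{(\bmu)}(x,\cdot)-u(x,\cdot)\|_{L^1((-\infty,b_0x))}\le C(1+x)\|\bmu\|\qquad\text{for all } x>0 .
\]
\end{theorem}

The proof in \cite{CKXZ} constructs front-tracking solutions of \eqref{eq:pot}--\eqref{eq:ibc} with large data. It compares the interior and boundary Riemann solvers of the two systems for each wave pattern, and sums the errors with a Lipschitz semigroup for \eqref{eq:lim}. The optimality comes from a second-order expansion of the shock curve. Here the comparison of the solvers is replaced by the perturbation of a $2\times2$ matrix (Lemma \ref{lem:jump}), the wedge becomes one jump of size $O(\|\bmu\|)$, and the optimality is the single inequality \eqref{eq:opt}.

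The semigroup is taken in \cite{CKXZ} from the work of Colombo--Risebro \cite{CR} on isothermal gas dynamics. System \eqref{eq:lim} conserves velocity rather than momentum, so its shock curves are not those of the isothermal Euler equations. We do not use \cite{CR}, and prove the stability that we need in \S3. For this, we regard the Glimm scheme \cite{Glimm} as a Markov chain. It then suffices to follow, for one step, two sequences that differ in one entry by one shock.

Several ideas come from earlier work. Lemma \ref{lem:nishida} adapts the estimate of Nishida \cite{Nishida}; see also \cite{PRV}. Weighted lengths of paths of shifted fronts are the tool of Bressan--Colombo \cite{BC} and of \cite{CR}. The reduction to neighboring states of a Markov chain is the path coupling of Bubley--Dyer \cite{BD}. The two local comparisons and the summation of errors in \S4 follow Bressan \cite{Bressan}, and the use of Lebesgue points of the total variation follows Bressan--Guerra \cite{BG} and Bressan--De Lellis \cite{BDL}.

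For related results, see \cite{BiC,CCZ} on the dependence of entropy solutions on the flux when a semigroup is available, \cite{Cheng} on the stability of isothermal Euler flows with large data, and \cite{KXZ2,CKXZ2} on the hypersonic similarity for Lipschitz wedges with small data.

In \S2, we describe the waves of the limit system and compare them with the shocks of \eqref{eq:pot}. In \S3, we prove the stability of the Glimm scheme. Theorems \ref{thm:main} and \ref{thm:u} are proved in \S4 and \S5.

\section{Riemann Solver for System \eqref{eq:lim} and Shocks of System \eqref{eq:pot}}

Until the end of \S4.2, we use $a_\infty(y-b_0x)$ and $a_\infty(v-b_0)$ as the new $y$ and $v$. Then \eqref{eq:lim} keeps its form, with $a_\infty=1$, and \eqref{eq:pot} reads
\begin{equation}\label{eq:EF}
\partial_xE_{\bmu}(U)+\partial_yF_{\bmu}(U)=0,\qquad E_{\mathbf 0}=U,\quad F_{\mathbf 0}=\big(\rho v,\ \tfrac12v^2+w\big),
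\end{equation}
where $w:=\ln\rho$, and $E_{\bmu},F_{\bmu}$ are smooth in $(U,\bmu)$. The wedge is now $\{y=0\}$, and $v=O(\|\bmu\|)$ on it.

The limit system has the mirror symmetry $(y,v)\mapsto(-y,-v)$. We extend all solutions to $y>0$ with $\rho$ even and $v$ odd. The extension solves a system of the form \eqref{eq:EF} on each side of the axis, and tends to $U_\pm:=(1,\pm a_\infty b_0)$ as $y\to\pm\infty$. We keep the notation \eqref{eq:bounds} for it, with $D$ a rectangle.

\subsection{Wave curves for system \eqref{eq:lim}}
The characteristic speeds are $\lambda_k=v+(-1)^k$, and they transport $r_k=v+(-1)^kw$, for $k=1,2$. For a left state $X$ and a right state $Y$, let $[\,\cdot\,]$ denote the jump, and let $\bar\rho,\bar v$ be the arithmetic means. The Rankine--Hugoniot conditions with speed $\lambda$ are
\[
(\lambda-\bar v)[\rho]=\bar\rho[v],\qquad (\lambda-\bar v)[v]=[w].
\]
Hence $[v]=\pm g([w])$, where $g$ is the smooth, odd, increasing function with $g(t)^2=2t\tanh(t/2)$. On $[0,\infty)$, $g$ is the geometric mean of a linear and a strictly concave function, so it is strictly concave. Therefore $H:=g^{-1}$ is odd and strictly convex on $[0,\infty)$, with $H'\ge1$ and $H(\sigma)=\sigma+O(\sigma^3)$.

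We call $(X,Y)$ a \emph{$k$-front of strength $\sigma$} if
\[
[v]=\sigma,\qquad [w]=(-1)^kH(\sigma).
\]
Both signs of $\sigma$ are allowed. The first jump condition gives the speed
\begin{equation}\label{eq:speed}
\lambda=v_X+(-1)^k\psi([w])=v_Y+(-1)^k\psi(-[w]),
\end{equation}
where $\psi(t)=g(t)/(1-\ee^{-t})=\big(\int_0^1\ee^{-2t\theta}\dd\theta\big)^{-1/2}$. Since $\psi>0$, $\psi'>0$, and $\psi(0)=1$, we have:
\begin{enumerate}
\item[(F1)] A front satisfies the Lax inequalities exactly when $\sigma<0$. We then call it a \emph{shock}. If $\sigma>0$, the reversed pair $(Y,X)$ is a shock.
\item[(F2)] Two consecutive nontrivial fronts \emph{approach}, that is, the left one is faster, exactly when they are a $2$-front followed by a $1$-front, or belong to one family and have strengths with negative sum.
\end{enumerate}
The \emph{slope} $n=[v]/[\rho]$ of a $k$-front satisfies $n^2=2[w]/[\rho^2]$, so that
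\begin{equation}\label{eq:slope}
n=(-1)^k\Big(\int_0^1\ee^{2((1-\theta)w_X+\theta w_Y)}\dd\theta\Big)^{-1/2}.
\end{equation}

Any two states are joined by a unique $1$-front followed by a $2$-front. Their strengths solve
\[
\sigma_1+\sigma_2=[v],\qquad H(\sigma_2)-H(\sigma_1)=[w],
\]
and satisfy $|\sigma_1|+|\sigma_2|\le\max\{|[v]|,|[w]|\}$. A $k$-rarefaction wave has $[v]=\sigma>0$ and $[w]=(-1)^k\sigma$. Thus the same equations, with $H(\sigma)$ replaced by $\sigma$ for $\sigma>0$, give the unique Riemann solution $R(X,Y;\xi)$, $\xi=y/x$, with the same bound. We take it right-continuous in $\xi$. Its middle state and wave speeds are locally Lipschitz in $(X,Y)$, and hence so is $R(X,Y;\cdot)$ in $L^1_{\rm loc}$.

Given $M>0$, set
\[
K:=2H'(M),\qquad z_0:=v,\qquad z_\pm:=Kv\pm w .
\]
For $\iota\in\{0,+,-\}$, let $N_\iota(X,Y)$ be the total variation of $z_\iota$ along $R(X,Y;\cdot)$. For a longer list of states, $N_\iota$ is the sum over consecutive pairs. Across a wave or front with $|\sigma|\le M$, the jump of $z_\iota$ has the sign of $\sigma$. Across a shock of strength $-S$, $z_\iota$ drops by $\ell(S)$, where $\ell(S)=S$ for $\iota=0$, and otherwise
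\begin{equation}\label{eq:ell}
\ell(S)=KS\pm H(S),\qquad \ell'\ge K/2\ \text{ on } [0,M],
\end{equation}
with the sign determined by $\iota$ and the family.

\begin{lemma}\label{lem:nishida}
If $N_0(X,Y,Z)\le M$, then $N_\iota(X,Z)\le N_\iota(X,Y,Z)$ for each $\iota$. Equality holds if $Y$ is a value of $R(X,Z;\cdot)$.
\end{lemma}

\begin{proof}
The equality holds because both parts of a Riemann solution are Riemann solutions. We prove the inequality first for $\iota=0$, which needs no bound on the strengths. All strengths are then at most $M$, and the same argument applies to $\iota=\pm$.

The variation equals the net increment plus twice the total drop, so we compare the drops. There is nothing to prove if $z_\iota$ is monotone along $R(X,Z;\cdot)$. Otherwise, this solution consists of a $k$-shock of strength $-S$ and a rarefaction wave, so that $r_k(X)-r_k(Z)=S+H(S)$. Only $k$-shocks decrease $r_k$, because $H(t)\ge t$ for $t\ge0$. Hence the sizes $S',S''\ge0$ of the $k$-shocks in $R(X,Y;\cdot)$ and $R(Y,Z;\cdot)$ satisfy
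\[
S+H(S)\le S'+H(S')+S''+H(S'').
\]
This implies $\ell(S)\le\ell(S')+\ell(S'')$. Indeed, if $S\le\max\{S',S''\}$, we use that $\ell$ increases. If not, we use that $\ell(t)/(t+H(t))$ decreases, which holds because $H(t)/t$ increases and $K>1$.
\end{proof}

\subsection{Comparison with the shocks of system \eqref{eq:pot}}
Let $J(X,Y,s;\xi)$ equal $X$ for $\xi<s$ and $Y$ for $\xi\ge s$.

\begin{lemma}\label{lem:jump}
Let $\bmu$ be small, and let $X\neq Y$ in $D$ be joined by an admissible jump of \eqref{eq:EF} with speed $s$. Then $|s|\le C$ and
\[
\int_{\mathbb R}|R(X,Y;\xi)-J(X,Y,s;\xi)|\dd\xi\le C\|\bmu\|\,|Y-X| .
\]
\end{lemma}

\begin{proof}
Let $A_{\bmu}(X,Y):=\overline{DE_{\bmu}}^{\,-1}\,\overline{DF_{\bmu}}$, with the Jacobians averaged over the segment from $X$ to $Y$. The jump conditions say that $Y-X$ is an eigenvector of $A_{\bmu}$ with eigenvalue $s$. The matrix
\[
A_{\mathbf 0}=\begin{pmatrix}\bar v&\bar\rho\\ {[w]/[\rho]}&\bar v\end{pmatrix}
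\]
has distinct real eigenvalues, and its eigenvectors are $(1,n)^\top$ with $n$ given by \eqref{eq:slope}. Hence, for $k=1$ or $2$,
\begin{equation}\label{eq:hug}
[v]=n_k(X,Y,\bmu)[\rho],\qquad s=s_k(X,Y,\bmu),
\end{equation}
with smooth functions $n_k,s_k$, and $n_k(X,Y,\mathbf 0)$ depends only on the two densities.

For fixed $X$, the first equation therefore defines $v_Y$ as a function of $\rho_Y$. This curve and the speed along it are $C^1$--close to those for $\bmu=\mathbf 0$. By \eqref{eq:speed}, $s$ increases strictly with $v_Y$ along the curve, and it is the characteristic speed when $Y=X$. Thus the Lax inequalities force $[v]<0$. So do the entropy inequalities. Indeed, the strictly convex entropy $\frac12v^2-w$ persists for small $\bmu$ on compact sets, since entropies solve a linear hyperbolic equation. For such a pair $(\eta,q)$, the derivative of $[q]-s[\eta]$ along the curve is that of $s$ times the relative entropy of $X$ with respect to $Y$, which is positive \cite{Lax}.

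Put $Y':=(\rho_Y,\,v_X+n_k(X,Y,\mathbf 0)[\rho])$. By \eqref{eq:hug} and (F1), $(X,Y')$ is a shock of the limit system with speed $s'=s+O(\|\bmu\|)$, and $|Y'-Y|\le C\|\bmu\||Y-X|$. Since $R(X,Y';\cdot)=J(X,Y',s';\cdot)$, the Lipschitz continuity of $R$ completes the proof.
\end{proof}

\section{Stability of the Glimm Scheme for System \eqref{eq:lim} with Large Data}

Consider sequences of states $\bX=(X_j)_{j\in\mathbb Z}$ with $X_j=U_\pm$ for large $\pm j$. One step of the Glimm scheme and its average are
\[
(T_\xi\bX)_j:=R(X_j,X_{j+1};\xi),\qquad (\mathcal Pf)(\bX):=\frac1{2\Lambda}\int_{-\Lambda}^{\Lambda}f(T_\xi\bX)\dd\xi .
\]
A step inserts a value of each Riemann solution and deletes the old entries. By Lemma \ref{lem:nishida}, it does not increase $N_0$. This section proves the following result.

\begin{proposition}\label{prop:stab}
For every $M_0>0$, there is $L>0$ such that the following holds for all large $\Lambda$. If $|f(\bX)-f(\bX')|\le\sum_j|X_j-X_j'|$ for all $\bX,\bX'$, then, for all $m\ge0$,
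\[
|\mathcal P^mf(\bX)-\mathcal P^mf(\bX')|\le L\sum_j|X_j-X_j'|\qquad\text{whenever } N_0(\bX),N_0(\bX')\le M_0 .
\]
\end{proposition}

The constant $M$ will be chosen in \S3.3 in terms of $M_0$. The states reached from $U_-$ by waves and fronts with $\sum|\sigma|\le2M$ lie in a compact subset of $\{\rho>0\}$. We take $\Lambda$ larger than the absolute speeds of all waves and fronts between such states.

\subsection{Interaction of two fronts}
A \emph{chain} is a finite list of states in which consecutive pairs are fronts, with $\sum|\sigma|\le M$. For a state $P$ of the chain, let
\[
\Theta(P):=\sum_{\text{fronts left of }P}|[z_+]|\ +\sum_{\text{fronts right of }P}|[z_-]| .
\]
From left to right, $\Theta$ falls by $2|[w]|$ across a $1$-front and rises by $2|[w]|$ across a $2$-front. The \emph{weight} $\Theta_p$ of a front $p$ is the smaller of the values of $\Theta$ at its two states. For $\xi\in\mathbb R$, put
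\[
m_p:=(\xi-\lambda_p)[\rho]_p,\qquad \mathcal E_p(\xi):=\ee^{\Theta_p}|m_p|,
\]
where $\lambda_p$ is the speed of $p$. Thus $\mathcal E_p(\xi)$ is the weighted mass that is displaced when $p$ moves from $\xi$ to $\lambda_p$.

\begin{lemma}\label{lem:inter}
In a chain, replace two consecutive approaching fronts $\alpha,\beta$ by the $1$-front and the $2$-front with the same outer states, labeled $1$ and $2$. Then $\sum|\sigma|$, $\max\sigma^+$, and the weights of the other fronts do not increase. Moreover,
\[
\mathcal E_1(\xi)+\mathcal E_2(\xi)<\mathcal E_\alpha(\xi)+\mathcal E_\beta(\xi)\qquad\text{for all }\xi\in\mathbb R .
\]
\end{lemma}

\begin{proof}
1. Let $\alpha=(P_0,P_1)$ and $\beta=(P_1,P_2)$, and let $P'$ be the new middle state. Both new fronts have the weight $\Theta':=\Theta(P')$. For $p=\alpha,\beta$, put $d_p:=\frac12(\Theta_p-\Theta')$. We claim:
\begin{enumerate}
\item[$(*)$] $d_p>0$, and when $p$ is replaced by the new front of its family, the value of $w$ on each side rises by at most $d_p$.
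\end{enumerate}

If the families differ, the new fronts are translates of the old ones in the $(w,v)$--plane. The strengths and the other weights are unchanged, $d_\alpha=|[w]_\beta|$, and $d_\beta=|[w]_\alpha|$. This gives $(*)$.

Otherwise, by the mirror symmetry, we may assume that both are $1$-fronts. Then $\sigma_\alpha+\sigma_\beta<0$ by (F2), $\sigma_1=\sigma_\alpha+\sigma_\beta-\sigma_2$, and $\sigma_2$ is the zero of the decreasing function
\[
\chi(t):=H(\sigma_\alpha+\sigma_\beta-t)-H(t)-H(\sigma_\alpha)-H(\sigma_\beta).
\]
Let $\sigma^*:=\max\{\sigma_\alpha,\sigma_\beta\}$. We have $\chi(\sigma^*)=-2H(\sigma^*)$, while $\chi(0)$ has the sign of $\sigma^*$ because $H$ is strictly superadditive on $(0,\infty)$. Hence $\sigma_2$ lies strictly between $0$ and $\sigma^*$, and $\sigma_1<0$.

If $\sigma^*<0$, all four fronts are shocks, and the variation of each $z_\iota$ from $P_0$ to $P_2$ is unchanged. If $\sigma^*>0$, there is one shock before and one after, and its size decreases by $\sigma^*-\sigma_2$. This is at least $2H(\sigma^*)/K$, since $|\chi'|\le K$ on $[0,\sigma^*]$. So the variation of $z_0$ decreases and, by \eqref{eq:ell}, those of $z_\pm$ decrease by at least $2H(\sigma^*)$. In both cases, the first assertion of the lemma follows, and
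\[
d_\beta\ge H(\sigma^*)^++|[w]_2|>0,\qquad d_\alpha=d_\beta+|[w]_\beta| .
\]
The new $1$-front is $(P_0,P')$. Therefore $(*)$ follows from
\[
w_{P_0}-w_{P_1}=H(\sigma_\alpha),\qquad w_{P'}-w_{P_2}=-[w]_2,\qquad w_{P'}-w_{P_1}=[w]_\beta-[w]_2 .
\]

2. By the jump conditions, $m_p=\xi[\rho]_p-[\rho v]_p$ and $n_pm_p=\xi[v]_p-[\frac12v^2+w]_p$. So the sums of $m_p$ and of $n_pm_p$ are the same for the old and the new pair. As $n_1<0<n_2$, we can solve for $m_1,m_2$ and obtain
\[
|m_1|+|m_2|\le\sum_{p=\alpha,\beta}\frac{|n_2-n_p|+|n_p-n_1|}{n_2-n_1}\,|m_p| .
\]
By $(*)$ and \eqref{eq:slope}, $\ee^{d_p}n_1\le n_p\le\ee^{d_p}n_2$. The fraction is therefore at most
\[
2\ee^{d_p}-1<\ee^{2d_p}=\ee^{\Theta_p-\Theta'} .
\]
Finally, $m_\alpha$ and $m_\beta$ do not both vanish, since $\lambda_\alpha\ne\lambda_\beta$.
\end{proof}

\subsection{Adding a shock to a Riemann solution}
Define the \emph{cost} of a shock $(P,Q)$ placed in a list of states by
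\begin{multline*}
c(\dots,X\,|\,P,Q\,|\,Z,\dots)\\
:=|\rho_Q-\rho_P|\exp\Big\{N_+(\dots,X,P)+\min_{\pm}N_\pm(P,Q)+N_-(Q,Z,\dots)\Big\}.
\end{multline*}

\begin{lemma}\label{lem:add}
Let $(Y,Z)$ be a shock with speed $\lambda$, and let $N_0(X,Y,Z)<M'\le M$. Let $\varphi(P,\xi)$ be locally bounded, continuous in $P$, and measurable in $\xi$. Assume that
\[
|\varphi(P,\xi)-\varphi(Q,\xi)|\le c(X\,|\,P,Q\,|\,Z)
\]
for every shock $(P,Q)$ with $N_0(X,P,Q,Z)<M'$. Then
\[
\Big|\int_{-\Lambda}^{\Lambda}\big(\varphi(R(X,Y;\xi),\xi)-\varphi(R(X,Z;\xi),\xi)\big)\dd\xi\Big|
\le(\Lambda-\lambda)\,c(X\,|\,Y,Z\,|\,Z).
\]
\end{lemma}

\begin{proof}
1. Fix $M''$ with $N_0(X,Y,Z)<M''<M'$. Let $l$ be a large integer and $\delta:=M/l$. A \emph{configuration} is a chain from $X$ to $Z$ with at most $2l+3$ fronts, with $\sum|\sigma|\le M''$ and all $\sigma\le\delta$, together with nondecreasing positions $\xi_p\in[-\Lambda,\Lambda]$ of its fronts. It defines a step function $P(\xi)$. The configurations form a compact set, on which
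\[
\mathcal I:=\int_{-\Lambda}^{\Lambda}\varphi(P(\xi),\xi)\dd\xi\qquad\text{and}\qquad\mathcal E:=\sum_p\mathcal E_p(\xi_p)
\]
are continuous.

For a front with $0<\sigma\le\delta$, we have $N_\iota=|[z_\iota]|+O(\sigma^3)$, and for a shock $N_\iota=|[z_\iota]|$. We apply the assumption on $\varphi$ to each front, reversed if $\sigma>0$, and use Lemma \ref{lem:nishida}. For large $l$, this gives
\begin{equation}\label{eq:phi}
|[\varphi(\cdot,\xi)]_p|\le(1+C\delta)\,\ee^{\Theta_p}|[\rho]_p|
\end{equation}
for every front $p$ of every configuration, with $C>0$ independent of $l$.

2. We build one configuration from $R(X,Y;\cdot)$. Replace each rarefaction wave of strength $\sigma$ by $l$ fronts of strength $\sigma/l$, keep the strengths of the shocks, and place every front at its speed. This chain ends within $O(l^{-2})$ of $Y$. Add the two fronts leading to $Y$ and then the shock $(Y,Z)$, all at position $\Lambda$. As $l\to\infty$,
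\[
\mathcal I\to\int_{-\Lambda}^{\Lambda}\varphi(R(X,Y;\xi),\xi)\dd\xi,\qquad \mathcal E\to(\Lambda-\lambda)\,c(X\,|\,Y,Z\,|\,Z).
\]

3. Now take a configuration that maximizes $\mathcal I-(1+2C\delta)\mathcal E$, and discard its trivial fronts. No two consecutive approaching fronts have the same position, since Lemma \ref{lem:inter} would then lower $\mathcal E$ without changing $\mathcal I$. Hence the positions $\xi_p+t(\lambda_p-\xi_p)$ are still ordered for small $t>0$. This motion lowers $\mathcal E$ by $t\mathcal E$ and, by \eqref{eq:phi}, changes $\mathcal I$ by at most $(1+C\delta)t\mathcal E$. Maximality forces $\mathcal E=0$, that is, $\xi_p=\lambda_p$ for all $p$.

In particular, no two consecutive fronts approach. By (F2), the $1$-fronts come first, and each family consists either of one shock or of fronts with $|\sigma|\le\delta$. In the second case, between the first and the last $k$-front, $\lambda_k(P(\xi))=\xi+O(\delta)$ and $r_{3-k}$ varies by $O(\delta)$. So every subsequential limit of the maximizers, as $l\to\infty$, is a $1$-wave followed by a $2$-wave, each a shock or a centered rarefaction wave. It is therefore $R(X,Z;\cdot)$, and the maximum tends to $\int_{-\Lambda}^{\Lambda}\varphi(R(X,Z;\xi),\xi)\dd\xi$.

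Comparing the maximum with the value in Step 2 gives one of the two required inequalities. Replacing $\varphi$ by $-\varphi$ gives the other.
\end{proof}

\subsection{Proof of Proposition \ref{prop:stab}}
Call a function $f$ of sequences \emph{good} if it is continuous in any finite set of entries and
\begin{multline}\label{eq:good}
|f(\dots,X_{j-1},Y,X_{j+1},\dots)-f(\dots,X_{j-1},Z,X_{j+1},\dots)|\\
\le c(\dots,X_{j-1}\,|\,Y,Z\,|\,X_{j+1},\dots)
\end{multline}
whenever $(Y,Z)$ is a shock and $N_0(\dots,X_{j-1},Y,Z,X_{j+1},\dots)<M$. For such shocks, $|Z-Y|\le C|\rho_Z-\rho_Y|$ by \eqref{eq:slope}. So the function in the proposition is good after division by a constant.

\smallskip
1. \emph{If $f$ is good, so is $\mathcal Pf$.} Continuity follows by dominated convergence. To check \eqref{eq:good}, take $j=0$. Let $c_0$ be its right side and $\lambda$ the speed of $(Y,Z)$. The images of the two sequences under $T_\xi$ have the same entries $X'_i$ for $i\ne-1,0$. With $\xi$ omitted, the two remaining entries are
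\[
\big(R(X_{-1},Y),\,R(Y,X_1)\big)\qquad\text{and}\qquad\big(R(X_{-1},Z),\,R(Z,X_1)\big).
\]
We compare both with the intermediate pair $\big(R(X_{-1},Y),R(Z,X_1)\big)$.

For the second pair, put $\varphi(P,\xi):=f(\dots,X'_{-2},P,R(Z,X_1),X'_1,\dots)$. The list $(\dots,X'_{-2},P,Q,R(Z,X_1),X'_1,\dots)$ arises from $(\dots,X_{-1},P,Q,Z,X_1,\dots)$ by inserting values of Riemann solutions and deleting entries. By Lemma \ref{lem:nishida} and \eqref{eq:good}, $\varphi/\kappa$ satisfies the assumption of Lemma \ref{lem:add} with $X=X_{-1}$ and
\begin{align*}
\kappa&=\exp\{N_+(\dots,X_{-1})+N_-(Z,X_1,\dots)\},\\
M'&=M-N_0(\dots,X_{-1})-N_0(Z,X_1,\dots).
\end{align*}
So the integrals of $f$ for the second and the intermediate pair differ by at most
\[
(\Lambda-\lambda)\,\kappa\,c(X_{-1}\,|\,Y,Z\,|\,Z)=(\Lambda-\lambda)c_0 .
\]
The mirror symmetry reverses the lists, exchanges $N_+$ and $N_-$, and changes $\lambda$ to $-\lambda$. It thus gives the bound $(\Lambda+\lambda)c_0$ for the first pair. Adding and dividing by $2\Lambda$, we obtain \eqref{eq:good} for $\mathcal Pf$.

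\smallskip
2. \emph{Good functions are uniformly Lipschitz on $\{N_0\le M_0\}$.} Change $\bX$ into $\bX'$ one entry at a time, from left to right. Pass from $X_j$ to $X'_j$ through the two fronts that join them; by (F1), each is a shock or a reversed shock. All these states lie in a compact set determined by $M_0$, so the lists in \eqref{eq:good} have $N_0\le2M_0+C(M_0)$. Choose $M$ larger than this number. Since $N_\pm\le2KN_0$, the change of the $j$-th entry costs at most $C\ee^{2KM}|X_j-X'_j|$. Summing over $j$ completes the proof. \qed

\section{Proof of Theorem \ref{thm:main}}

Let $\mathcal D$ be the set of functions $W:\mathbb R\to D$ with $\TV\,W\le M_1$ and $W-U_\pm\in L^1(\mathbb R_\pm)$. Ordered samples of such functions satisfy $N_0\le M_0$ for some $M_0$. Fix $L$ and $\Lambda$ as in Proposition \ref{prop:stab}, with $\Lambda$ also larger than the bound for $|s|$ in Lemma \ref{lem:jump}.

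Let $\nu\in\mathbb N$ and $\Delta:=1/\nu$. At level $m$, we identify a sequence with the step function equal to $X_j$ on the cell of length $2\Lambda\Delta$ centered at $(2j+m)\Lambda\Delta$. Given $W\in\mathcal D$ and $x\le x'$, sample $W$ at the centers of level $\lfloor\nu x\rfloor$, using $U_\pm$ where $\pm y>\nu$. Then apply $T_\xi$, with independent $\xi$ uniform in $[-\Lambda,\Lambda]$, up to level $\lfloor\nu x'\rfloor$. Call the resulting random function $G_{x,x'}W$. For random functions $Z$ depending on $\nu$, put
\[
\tn{Z}_I:=\limsup_{\nu\to\infty}\ \mathbb E\int_I|Z|\dd y,\qquad \tn{Z}:=\tn{Z}_{\mathbb R}.
\]
The samples converge to $W$ in $L^1$, and each step changes the function by $O(\Delta)$ in $L^1$. Hence
\begin{equation}\label{eq:Glip}
\tn{G_{x,x'}W-W}\le C(x'-x).
\end{equation}
Let $W,\tilde W\in\mathcal D$, let $Z$ be a fixed function with $Z-W\in L^1(I)$, and let $x\le x'\le x''$. Condition on the steps before $x'$, and apply Proposition \ref{prop:stab} to $f=(2\Lambda\Delta)^{-1}\|\cdot-Z\|_{L^1(I)}$. This gives
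\begin{equation}\label{eq:stab}
\Big|\,\tn{G_{x,x''}W-Z}_I-\tn{G_{x',x''}\tilde W-Z}_I\Big|\le L\,\tn{G_{x,x'}W-\tilde W}.
\end{equation}

\subsection{Local $L^1$ error estimates}
For an interval $I=(y_1,y_2)$, possibly unbounded, let $I_h:=(y_1+\Lambda h,\,y_2-\Lambda h)$.

\begin{lemma}\label{lem:glimm}
Let $W\in\mathcal D$ and $W_h:=G_{x,x+h}W$.
\begin{enumerate}
\item[\rm(i)] For $y_0\in\mathbb R$ and $R_0:=R(W(y_0-),W(y_0+);\cdot)$,
\[
\tn{W_h-R_0((\cdot-y_0)/h)}_{(y_0-\Lambda h,\,y_0+\Lambda h)}=o(h)\qquad\text{as } h\to0+ .
\]
\item[\rm(ii)] For $I=(y_1,y_2)$, $\omega:=\TV\{W;I\}$, and $\bar\lambda_k:=\lambda_k(W(y_1+))$,
\[
\tn{r_k(W_h)-r_k(W(\cdot-\bar\lambda_kh))}_{I_h}\le C\omega^2h\qquad\text{for } k=1,2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\eta|<\Lambda$, the \emph{$\eta$-walk} moves at each step by $\Lambda\Delta$ if $\xi<\eta$, and by $-\Lambda\Delta$ otherwise. Its mean step is $\eta\Delta$. By the law of large numbers, its displacement from $x$ to $x+h$ tends to $\eta h$ in the mean as $\nu\to\infty$.

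(i) Replacing $W$ by $W(y_0\pm)$ for $0<\pm(y-y_0)<3\Lambda h$ changes it by $o(h)$ in $L^1$. By \eqref{eq:stab} with $x'=x$ and the finite speed of the scheme, it suffices to treat Riemann data. The entries are then $R_0(\eta_j)$, where $\eta_j$ is nondecreasing in $j$ and initially equals $\pm\Lambda$. A step replaces $\eta_j$ by the median of $\eta_j,\xi,\eta_{j+1}$. So the point $y_\eta$ that separates the cells with $\eta_j<\eta$ from the others performs the $\eta$-walk. The $L^1$ error is at most $\int|y_\eta-y_0-\eta h|\,|\mathrm dR_0(\eta)|$, whose mean tends to zero.

(ii) By Lemma \ref{lem:nishida}, the entries that depend only on samples in $I$ have variation $O(\omega)$ and stay within $O(\omega)$ of $W(y_1+)$. For two such neighbors $X,Y$, the $k$-wave has speeds $\bar\lambda_k+O(\omega)$, and the other wave changes $r_k$ by $O(|Y-X|^3)$. Thus
\[
\int_{-\Lambda}^{\Lambda}\big|r_k(R(X,Y;\xi))-r_k(J(X,Y,\bar\lambda_k;\xi))\big|\dd\xi\le C\omega|Y-X| .
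\]
With $J$ in place of $R$, a step of the scheme is the translation by one step of the $\bar\lambda_k$-walk. On these entries, each step therefore translates $r_k$, up to a mean $L^1$ error $C\omega^2\Delta$. Translations preserve the $L^1$ norm, so the errors add up to at most $C\omega^2(h+\Delta)$.
\end{proof}

Let $V=U^{(\bmu)}$ with $\bmu$ small, where $\bmu=\mathbf 0$ is allowed, and write $V(x)=V(x,\cdot)$. We use the standard structure, trace, and slicing theorems for $BV$ functions, and the Vol'pert chain rule \cite[Chapter 3]{AFP}. The chain rule turns \eqref{eq:EF} into the identity of measures
\begin{equation}\label{eq:volpert}
\partial_xV+A_{\bmu}\big(V(x,y-),V(x,y+)\big)\,\partial_yV=0
\end{equation}
on each side of the axis, with $A_{\bmu}$ as in Lemma \ref{lem:jump}. Consequently, $V(x)\in\mathcal D$ and
\begin{equation}\label{eq:Vlip}
\|V(x')-V(x)\|_{L^1}\le C|x'-x| .
\end{equation}

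\begin{lemma}\label{lem:local}
For almost every $x>0$,
\[
\limsup_{h\to0+}\frac1h\,\tn{G_{x,x+h}V(x)-V(x+h)}\le C\|\bmu\| .
\]
\end{lemma}

\begin{proof}
1. Outside a set of zero length, each point off the axis is a point of approximate continuity or an admissible approximate jump of $V$, and each point on the axis has one-sided traces that differ by $O(\|\bmu\|)$. Take $x$ outside the projection of this set, and let it be a Lebesgue point of $x'\mapsto\TV\,V(x')$. Put $W:=V(x)$.

By \eqref{eq:Vlip}, the rescaled functions $V(x+ht,y_0+h\xi)$ are Lipschitz in $t$ with values in $L^1_{\rm loc}$, uniformly in $h$. So they converge for each fixed $t$, in particular for $t=0$ and $t=1$. Hence, for every $y_0$, there is $s\in(-\Lambda,\Lambda)$ such that
\begin{equation}\label{eq:blow}
V(x+h,y_0+h\xi)\to J(W(y_0-),W(y_0+),s;\xi)\qquad\text{in } L^1((-\Lambda,\Lambda)).
\end{equation}
Given $\eta>0$, choose finitely many points, including $0$, such that $W$ has variation at most $\eta$ on each complementary open interval.

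2. Let $y_0$ be one of these points. By \eqref{eq:blow} and Lemmas \ref{lem:jump} and \ref{lem:glimm}(i), the contribution of $\{|y-y_0|<\Lambda h\}$ to the error is at most
\[
C\|\bmu\|\,|W(y_0+)-W(y_0-)|\,h+o(h)\qquad\text{if } y_0\ne0 .
\]
For $y_0=0$, it is at most $C\|\bmu\|h+o(h)$, because the jump itself is $O(\|\bmu\|)$.

3. Let $I=(y_1,y_2)$ be a complementary interval, with $\omega$ and $\bar\lambda_k$ as in Lemma \ref{lem:glimm}(ii). By \eqref{eq:blow}, there are points $y_1^h,y_2^h$ within $\Lambda h$ of $y_1,y_2$ at which $V(x+h)$ tends to $W(y_1+)$ and $W(y_2-)$, respectively. An infinite endpoint is left unchanged. Let $\omega(h)$ be the variation of $V(x+h)$ on $[y_1^h,y_2^h]\supset I_h$. By lower semicontinuity, the remaining variation of $V(x+h)$ is at least $\TV\,W-\omega-o(1)$. Therefore
\[
\omega(h)\le\omega+|\TV\,V(x+h)-\TV\,V(x)|+o(1),
\]
and the choice of $x$ gives $\int_0^h(\omega(t)-\omega)^+\dd t=o(h)$.

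On $\{x+t\}\times I_t$, $V$ is within $\omega(t)+o(1)$ of $W(y_1+)$. At that state, $\nabla r_k$ is a left eigenvector of $DF_{\mathbf 0}$ with eigenvalue $\bar\lambda_k$. So \eqref{eq:volpert} and the chain rule give, on the trapezoid formed by these segments,
\[
|\partial_xr_k(V)+\bar\lambda_k\partial_yr_k(V)|\le C\big(\|\bmu\|+\omega(t)+o(1)\big)|\partial_yV| .
\]
Integrating along the lines of slope $\bar\lambda_k$, we obtain
\[
\int_{I_h}\big|r_k(V(x+h,y))-r_k(W(y-\bar\lambda_kh))\big|\dd y\le C(\|\bmu\|+\omega)\,\omega h+o(h).
\]
By Lemma \ref{lem:glimm}(ii), $I_h$ thus contributes at most $C(\|\bmu\|+\eta)\omega h+o(h)$ to the error.

The sum of all contributions is at most $C(\|\bmu\|+\eta)(1+M_1)h+o(h)$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Proof of the convergence rate \eqref{eq:main}}
Fix $\bar x>0$, and put
\[
\Phi(x):=\tn{G_{x,\bar x}V(x)-V(\bar x)}\qquad\text{for } 0\le x\le\bar x .
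\]
Then $\Phi(\bar x)=0$ and, by \eqref{eq:stab},
\[
|\Phi(x+h)-\Phi(x)|\le L\,\tn{G_{x,x+h}V(x)-V(x+h)} .
\]
By \eqref{eq:Glip} and \eqref{eq:Vlip}, $\Phi$ is Lipschitz. By Lemma \ref{lem:local}, $|\Phi'|\le CL\|\bmu\|$ almost everywhere. Hence $\Phi(0)\le CL\bar x\|\bmu\|$.

We apply this to $U^{(\bmu)}$ and to $U$, which have the same initial value $U_0$:
\[
\tn{G_{0,\bar x}U_0-U^{(\bmu)}(\bar x)}\le CL\bar x\|\bmu\|,\qquad \tn{G_{0,\bar x}U_0-U(\bar x)}=0 .
\]
The triangle inequality gives \eqref{eq:main}. The constants $C$ and $\mu_0$ depend only on $a_\infty$, $b_0$, $D$, and $M_1$.

\subsection{Proof of the optimality}
We return to the original variables and take $(\rho_0,v_0)\equiv(1,0)$. For $\bmu=\mathbf 0$, the solution is a $1$-shock $y=sx$ with $s<b_0$, followed by a constant state with $\rho>1$ and $v=b_0$. Along the shock curve \eqref{eq:hug}, $v$ has a nonzero derivative. So the implicit function theorem, applied to the slip condition, gives a solution of the same form for small $\bmu$, with $(s,\rho,v)$ continuous in $\bmu$.

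The second jump condition for \eqref{eq:pot} gives $u=-sv$ behind the shock. Insert this into \eqref{eq:bern}, and use $(\rho^\epsilon-1)/\epsilon\ge\ln\rho+\frac\epsilon2(\ln\rho)^2$. We find
\begin{equation}\label{eq:opt}
sv-\frac{v^2}{2}-\frac{\ln\rho}{a_\infty^2}\ \ge\ \frac{s^2v^2}{2}\,\tau^2+\frac{(\ln\rho)^2}{2a_\infty^2}\,\epsilon\ \ge\ c_1\|\bmu\|
\end{equation}
for some $c_1>0$. The left side is a smooth function of $(s,\rho,v)$ that vanishes at the values for $\bmu=\mathbf 0$. Hence
\[
d:=|s^{(\bmu)}-s^{(\mathbf 0)}|+|\rho^{(\bmu)}-\rho^{(\mathbf 0)}|+|v^{(\bmu)}-v^{(\mathbf 0)}|\ge c_2\|\bmu\| .
\]
Between the two shocks, on an interval of length $|s^{(\bmu)}-s^{(\mathbf 0)}|x$, the solutions differ by at least a positive constant. Behind both shocks, on an interval of length comparable to $x$, they differ by the difference of the two constant states. Their $L^1$ distance is therefore at least $c_3xd\ge c_2c_3x\|\bmu\|$, with $c_2,c_3>0$. This completes the proof of Theorem \ref{thm:main}. \qed

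\section{Proof of Theorem \ref{thm:u}}

The function $\Psi$ in \eqref{eq:Psi} is smooth, and $\Psi((1,0),\bmu)=0$ for all $\bmu$. Hence
\[
|u^{(\bmu)}-u|\le C|U^{(\bmu)}-U|+C\|\bmu\|\,|U-(1,0)| .
\]
By \eqref{eq:Vlip}, $\|U(x,\cdot)-(1,0)\|_{L^1((-\infty,b_0x))}\le C\|(\rho_0-1,v_0)\|_{L^1}+Cx$. Integrating in $y$ and using \eqref{eq:main} proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara,
{\it Functions of Bounded Variation and Free Discontinuity Problems},
Oxford University Press: Oxford, 2000.

\bibitem{BiC} S.~Bianchini and R.~M.~Colombo,
On the stability of the standard Riemann semigroup,
{\it Proc. Amer. Math. Soc.} 130 (2002), 1961--1973.

\bibitem{Bressan} A.~Bressan,
The unique limit of the Glimm scheme,
{\it Arch. Ration. Mech. Anal.} 130 (1995), 205--230.

\bibitem{BC} A.~Bressan and R.~M.~Colombo,
The semigroup generated by $2\times2$ conservation laws,
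{\it Arch. Ration. Mech. Anal.} 133 (1995), 1--75.

\bibitem{BDL} A.~Bressan and C.~De Lellis,
A remark on the uniqueness of solutions to hyperbolic conservation laws,
arXiv:2305.17203, 2023.

\bibitem{BG} A.~Bressan and G.~Guerra,
Unique solutions to hyperbolic conservation laws with a strictly convex entropy,
arXiv:2305.10737, 2023.

\bibitem{BD} R.~Bubley and M.~Dyer,
Path coupling: a technique for proving rapid mixing in Markov chains,
In: {\it Proc. 38th IEEE Symposium on Foundations of Computer Science}, 1997, 223--231.

\bibitem{CCZ} G.-Q.~Chen, C.~Christoforou, and Y.~Zhang,
Continuous dependence of entropy solutions to the Euler equations on the adiabatic exponent and Mach number,
{\it Arch. Ration. Mech. Anal.} 189 (2008), 97--130.

\bibitem{CKXZ2} G.-Q.~Chen, J.~Kuang, W.~Xiang, and Y.~Zhang,
Hypersonic similarity for steady compressible full Euler flows over two-dimensional Lipschitz wedges,
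arXiv:2304.12925, 2023.

\bibitem{CKXZ} G.-Q.~Chen, J.~Kuang, W.~Xiang, and Y.~Zhang,
Convergence rate of the hypersonic similarity for two-dimensional steady potential flows with large data,
arXiv:2405.04720, 2024.

\bibitem{Cheng} J.~Cheng,
Uniqueness \& weak-BV stability in the large for isothermal gas dynamics,
arXiv:2501.16244, 2025.

\bibitem{CR} R.~M.~Colombo and N.~H.~Risebro,
Continuous dependence in the large for some equations of gas dynamics,
{\it Commun. Partial Differential Equations}, 23 (1998), 1693--1718.

\bibitem{Glimm} J.~Glimm,
Solutions in the large for nonlinear hyperbolic systems of equations,
{\it Comm. Pure Appl. Math.} 18 (1965), 697--715.

\bibitem{KXZ1} J.~Kuang, W.~Xiang, and Y.~Zhang,
Hypersonic similarity for the two dimensional steady potential flow with large data,
{\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 37 (2020), 1379--1423.

\bibitem{KXZ2} J.~Kuang, W.~Xiang, and Y.~Zhang,
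Convergence rate of hypersonic similarity for steady potential flows over two-dimensional Lipschitz wedge,
{\it Calc. Var.} 62 (2023), art. no. 106.

\bibitem{Lax} P.~D.~Lax,
Shock waves and entropy,
In: {\it Contributions to Nonlinear Functional Analysis}, Academic Press: New York, 1971, 603--634.

\bibitem{Nishida} T.~Nishida,
Global solution for an initial boundary value problem of a quasilinear hyperbolic system,
{\it Proc. Japan Acad.} 44 (1968), 642--646.

\bibitem{PRV} F.~Poupaud, M.~Rascle, and J.-P.~Vila,
Global solutions to the isothermal Euler--Poisson system with arbitrarily large data,
{\it J. Differential Equations}, 123 (1995), 93--121.

\bibitem{Tsien} H.-S.~Tsien,
Similarity laws of hypersonic flows,
{\it J. Math. Phys.} 25 (1946), 247--251.

\bibitem{Dyke} M.~Van Dyke,
A study of hypersonic small disturbance theory,
NACA Report 1194, 1954.

\end{thebibliography}
\end{document}
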